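\documentclass[10pt]{article}
\usepackage[top=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ve}{\varepsilon}
\newcommand{\nn}{\nonumber}

\begin{document}
\begin{center}
{\bf\large Gravity and the Electroweak Currents:\\ The Trace Anomaly Vertex at Two Loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the complete off-shell vertex of one graviton and two gauge bosons at two loops, in the massless phase of any renormalizable theory, for charges that commute with those of the gauge fields inside the loops. It is a combination of two one-loop triangles, with coefficients that we compute. In the Standard Model this gives the whole two-loop hypercharge vertex and every term of the $SU(2)$ vertex except that of order $g^4$. The anomaly pole remains a simple pole at two loops and its spectral sum rule holds for all virtualities. The sum rule fails at three loops, where we obtain the gluonic corrections up to a term proportional to the QCD beta function. In the broken phase we derive a single one-loop formula for the two pole form factors, valid for arbitrary masses and virtualities and for charged as well as neutral currents, and we prove their sum rules.
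\end{abstract}

\section{Introduction}

This work belongs to a line of studies of the $TVV'$ vertex, in which the energy momentum tensor (EMT) is inserted between two gauge bosons. In QED the trace anomaly is carried by one form factor of this vertex. It reduces to a massless pole when the fermion mass and the photon virtualities vanish, and otherwise it is constrained by a spectral sum rule \cite{HS,GM,ACD}. Corian\`o, Delle Rose and Serino \cite{CDS} computed the vertex in the Standard Model (SM) at one loop, for on-shell neutral bosons, and found such a $1/s$ term in each gauge invariant sector. They left open the charged currents and the higher orders.

One-loop sum rules have since been obtained in supersymmetric theories \cite{CCDS} and, off shell, in QCD \cite{CLMT}. On-shell one-loop form factors have been studied further for the photon \cite{BILS} and for the $Z$ \cite{Beissner}. To our knowledge, direct computations beyond one loop give only the projection of the on-shell gluon vertex on its tree-level structure \cite{spin2}. That projection does not contain the poles.

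More is known in a conformal field theory. There the correlator has two parity-even structures \cite{OP,BMS}, both realized by free fields \cite{CM}, and trace anomalies imply sum rules \cite{ST}. The ratio of the two structures can be read from an energy distribution \cite{HM}, and its $1/N$ corrections have been computed in three-dimensional models \cite{CRSSS,GL}. Conformal symmetry has also been used to compute radiative corrections to the chiral triangle in a theory with running couplings \cite{EF}.

We combine these ideas to obtain the two-loop vertex of a general gauge-Yukawa theory. Our main result, Eqs.~(\ref{main}) and (\ref{NFNS}), gives all its tensor structures off shell. Of the energy distributions that enter, the one for gluon emission from quarks is classical \cite{BBEL,RvN}, and its conformal interpretation is given in \cite{HM}. Related correlators with a neutral Yukawa scalar appear in \cite{FZZ}. We derive all the cases needed, including charged scalars.

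Our second result, Eqs.~(\ref{master}) and (\ref{sum1}), concerns the broken phase at one loop. It extends the anomaly form factors of \cite{CDS} to charged currents, to off-shell legs and to an arbitrary Higgs sector, and it supplies their sum rule.

\subsection{Organization of this work}
Section \ref{defs} fixes the conventions. In section \ref{ward} the Ward identities reduce the two-loop vertex to two numbers. Section \ref{one} contains the one-loop results and section \ref{two} the computation of the two numbers. Section \ref{three} treats the three-loop terms. Independent checks are collected in section \ref{comments} and our conclusions in section \ref{concl}. Two technical points are left to the appendices.

\section{The $TVV'$ vertex: definitions and conventions}\label{defs}

We consider a renormalizable theory without gauge anomalies, with real scalars $\phi_A$, left-handed Weyl fermions $\psi_I$ and Yukawa couplings $-\frac12Y^A_{IJ}\phi_A\psi_I\psi_J+\mathrm{h.c.}$ The hermitian generators $t^a$ include the gauge couplings, so that $D_\mu=\partial_\mu-it^aV^a_\mu$. Traces over fermions, scalars and vectors are denoted by $\tr_F$, $\tr_S$ and $\tr_V$. The metric has signature $(+,-,-,-)$. The EMT contains the improvement $-\xi(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\phi_A\phi_A$, and the coupling is conformal, $\xi=1/6$ at lowest order, unless stated otherwise.

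Let $\cT^{\mu\nu\alpha\beta}_{ab}(p,q)$ be the loop part of the one-particle irreducible vertex of $T^{\mu\nu}$, $V^a_\alpha(p)$ and $V^b_\beta(q)$, with $k=p+q$ and $s=k^2$. The normalization of \cite{CDS} corresponds to $-i(\kappa/2)\cT$. The external vectors are background fields and the quantum fields are in the background Feynman gauge \cite{DWD}. The vacuum polarization $\Pi$ is defined by the quadratic action $-\frac14F(1+\Pi)F$. With $u^{\alpha\beta}=p\cdot q\,\eta^{\alpha\beta}-q^\alpha p^\beta$, the tensors of \cite{CDS} are
\begin{align}
\phi_1&=(s\eta^{\mu\nu}-k^\mu k^\nu)\,u^{\alpha\beta},\nn\\
\phi_2&=-2\left[s\eta^{\mu\nu}+2(p^\mu p^\nu+q^\mu q^\nu)-4(p^\mu q^\nu+q^\mu p^\nu)\right]u^{\alpha\beta},\nn\\
\phi_3&=\left[p^\mu q^\nu\eta^{\alpha\beta}+p\cdot q\,\eta^{\mu\alpha}\eta^{\nu\beta}-\eta^{\mu\beta}p^\nu q^\alpha-\eta^{\mu\alpha}q^\nu p^\beta+(\mu\leftrightarrow\nu)\right]-\eta^{\mu\nu}u^{\alpha\beta}.
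\end{align}
The last one is the tree-level vertex of the Maxwell action. For two physical photons $\cT=\sum_i\Phi_i\phi_i$, and its trace is $3s\,\Phi_1u^{\alpha\beta}$.

To define $\Phi_1$ and $\Phi_2$ off shell we use, as in \cite{GM}, the terms in which momenta carry all four indices. We expand the parity-even part of $\cT$ in monomials of $\eta$, $p$ and $q$ and single out
\begin{equation}
\cT^{\mu\nu\alpha\beta}\supset c^{\mu\nu}q^\alpha p^\beta,\qquad c^{\mu\nu}=c_1\,p^\mu p^\nu+c_2\,q^\mu q^\nu+c_3\,(p^\mu q^\nu+q^\mu p^\nu).
\end{equation}
The $c_i$ need no additive counterterm and have no kinematic poles. We set
\begin{equation}\label{Phi}
\Phi_1=\frac{c_1+c_2+c_3}{3},\qquad \Phi_2=\frac{c_1+c_2-2c_3}{24}.
\end{equation}
For physical photons these are the coefficients of $\phi_1$ and $\phi_2$. We call $\Phi_1$ the anomaly form factor.

\section{The Ward identities and the structure of the two-loop vertex}\label{ward}

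In this section all dimensionful couplings vanish, and the $t^a$ commute with the generators of the gauge fields that propagate in the loops. The currents $J^a$ are then gauge invariant. Hypercharge is of this type. We omit the reducible graphs in which one gauge propagator joins two matter loops. With $K$ copies of the matter fields they are of order $K^2$, while the graphs we keep are of order $K$, so the identities below hold for the latter separately.

\subsection{The trace identity}
In the presence of the backgrounds the renormalized trace is \cite{trace,Osborn}
\begin{equation}\label{trace}
\langle T^\mu_\mu\rangle=\sum_I\beta^I\langle O_I\rangle+\left(\theta^{AB}\Box+\theta'^{AB}R\right)\langle\phi_A\phi_B\rangle+\frac{b^{ab}}{32\pi^2}F^a_{\mu\nu}F^{b\,\mu\nu},
\end{equation}
up to terms independent of $V$. The $O_I$ are the gauge kinetic, Yukawa and quartic operators. Divergences of flavour currents have been absorbed into the $O_I$ by the equations of motion.

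We count loops at order $V^2$. Each $\beta^I$ starts at one loop. Each $\langle O_I\rangle$ starts at two loops, because the quantum gauge fields are neutral under $t^a$. The first term of (\ref{trace}) therefore starts at three loops.

In the second term $\langle\phi_A\phi_B\rangle$ starts at one loop. For $\xi=1/6$ the coefficients $\theta$ and $\theta'$ vanish at tree level. The one-loop $\theta'$ is the beta function of $\xi$, which is proportional to $\xi-1/6$ \cite{BOS}. The one-loop $\theta$ is removed by a finite shift of the improvement, and this shift defines conformal coupling at our order.

Hence the Weyl variation of the two-loop effective action is just the local $F^2$ term. The two-loop $\langle TJJ\rangle$ is conserved and conformally invariant at separated points, although the couplings run.

\subsection{Reduction to one-loop triangles}
The vertex is an invariant bilinear form in $a,b$, so it is determined by the Cartan generators, which we diagonalize. The group factor of a two-loop graph is then a sum of products of two charges with a real number. This number is a Casimir, a squared modulus of a Yukawa coupling, or a diagonal quartic coupling. Such factors are unchanged when all charges are reversed and all couplings conjugated. Since this is the action of $CP$ on the theory, the terms with a Levi-Civita tensor cancel. By charge conservation and the permutation symmetry of the couplings the group factors are also symmetric in $a,b$. It is thus enough to consider one generator $t$.

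At separated points a conserved, conformal, parity-even $\langle TJJ\rangle$ is a combination of those of a free fermion and a free scalar, and the same combination gives $\langle JJ\rangle$ \cite{OP}. In appendix \ref{contact} we show that the only freedom left at coincident points is a multiple of the tree-level vertex. Through two loops we therefore have, for all $p$ and $q$,
\begin{equation}\label{main}
\cT=N_F\,\cT_F+N_S\,\cT_S+c_0\,\phi_3,\qquad \Pi=N_F\,\Pi_F+N_S\,\Pi_S+c_0 .
\end{equation}
Here $\cT_F$ and $\Pi_F$ are the one-loop functions of a Weyl fermion of unit charge, that is, half those of massless QED \cite{GM,ACD}. Similarly $\cT_S$ and $\Pi_S$ are those of a conformally coupled complex scalar of unit charge \cite{CM}. The constant $c_0$ is fixed by the renormalization condition on $\Pi$. Comparing the anomalies of the two sides gives
\begin{equation}\label{bN}
3b=2N_F+N_S .
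\end{equation}

\section{Perturbative results at one loop}\label{one}

In this section the masses, the symmetry breaking and the generators are arbitrary. We work with mass eigenstates.

The structure $c^{\mu\nu}q^\alpha p^\beta$ requires a numerator of degree four in the momenta. Bubbles, tadpoles and counterterms have degree at most two. The degree of a triangle falls below four if it has a fermion mass insertion or a vector-scalar transition, since the latter carries no derivative in our gauge. Only triangles with a single spin in the loop remain, and their masses enter only through the denominators.

Let the two lines next to the EMT have mass $m_i$ and momenta $l_1=l+p$ and $l_2=l-q$. Let the third line have mass $m_j$ and momentum $l$. With Feynman parameters $x$, $y$ and $z=1-x-y$, one orientation of the loop gives
\begin{equation}\label{tri}
\frac{t^a_{ij}t^b_{ji}}{16\pi^2}\int dx\,dy\,\frac{\cN}{D_{ij}},\qquad D_{ij}=(x+y)m_i^2+z\,m_j^2-xy\,s-xz\,p^2-yz\,q^2 .
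\end{equation}
The numerator $\cN$ is evaluated at $l=-xp+yq$, because powers of the shifted loop momentum produce metric tensors. We define
\begin{equation}
\bar x=1-2x,\qquad\bar y=1-2y,\qquad r=l_1+l_2=\bar x\,p-\bar y\,q .
\end{equation}

To select the structure we contract with $e_\mu e_\nu\ve_\alpha\ve'_\beta$ and discard all terms containing $e^2$, $e\cdot\ve$, $e\cdot\ve'$, $\ve\cdot\ve'$, $p\cdot\ve$ or $q\cdot\ve'$. What remains is proportional to $(q\cdot\ve)(p\cdot\ve')$, and we set both factors to one. We write $p_e=p\cdot e$, and likewise for the other momenta.

\subsection{The scalar sector}
The EMT vertex is $2l_{1e}l_{2e}+2\xi k_e^2$, and $2l_{1e}l_{2e}=\frac12(r_e^2-k_e^2)$. The gauge vertices are $(2l+p)\cdot\ve=2y$ and $(2l-q)\cdot\ve'=-2x$. With the factor $1/2$ for real fields,
\begin{equation}
\cN_S=-xy\left[r_e^2+(4\xi-1)k_e^2\right].
\end{equation}

\subsection{The fermion sector}
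The EMT vertex is $\frac12r_e\slashed e$. The six pairings of each polarization with a momentum give
\begin{equation}
\tfrac14\tr\left(\slashed e\,\slashed l_1\slashed\ve\,\slashed l\,\slashed\ve'\slashed l_2\right)=x\bar y\,l_{1e}+y\bar x\,l_{2e}+z\,l_e=-2xy\,r_e .
\end{equation}
Including the sign of the loop and the factor $1/2$ from the chiral projector,
\begin{equation}
\cN_F=2xy\,r_e^2 .
\end{equation}

\subsection{The gauge boson sector}
The kinetic operator of the quantum vector field is $D^2+M^2-2iF$ plus the Ricci tensor. We refer its Lorentz index to a local frame and introduce the matrices
\begin{equation}
f=p\wedge\ve,\qquad f'=q\wedge\ve',\qquad G=e\wedge k,\qquad (a\wedge b)^\rho{}_\sigma=a^\rho b_\sigma-b^\rho a_\sigma .
\end{equation}
The gauge vertices are $2y+2f$ and $-2x+2f'$. A metric fluctuation $e_\mu e_\nu e^{ikx}$ has spin connection $\frac i2e_\mu G$. Its Ricci term is $\frac12G^2$, whose trace $k_e^2$ is the curvature that multiplies $\xi$ in the scalar operator. The EMT vertex is twice the perturbation of the operator, namely $\frac12(r_e^2-k_e^2)+r_eG+G^2$. Besides $\tr\,1=4$, the nonzero traces are
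\begin{gather}
\tr\,ff'=2,\qquad\tr\,Gf=-2p_e,\qquad\tr\,Gf'=-2q_e,\nn\\
\tr\,Gff'=q_e-p_e,\qquad\tr\,G^2=2k_e^2,\qquad\tr\,G^2ff'=k_e^2 .
\end{gather}
The three terms of the EMT vertex then give
\begin{equation}
(r_e^2-k_e^2)(4-8xy)-4r_e^2+k_e^2(4-8xy)=-8xy\,r_e^2 .
\end{equation}
We halve this for real fields and add the ghosts, which count as minus two real scalars with $\xi=0$ and have the same masses as the vectors. The result is
\begin{equation}
\cN_V=-2xy\left(r_e^2+k_e^2\right).
\end{equation}

\subsection{The master formula and the sum rules}
The opposite orientation has the same integral and the conjugate group factor. All sectors therefore take the same form,
\begin{equation}\label{master}
c^{\mu\nu}_{ab}=\sum_{\sigma=S,F,V}\nu_\sigma\sum_{i,j\in\sigma}\mathrm{Re}\big(t^a_{ij}t^b_{ji}\big)\,J^{\mu\nu}_{\lambda_\sigma}(m_i,m_j),\qquad
J^{\mu\nu}_\lambda=-\frac1{4\pi^2}\int dx\,dy\;xy\,\frac{r^\mu r^\nu+\lambda\,k^\mu k^\nu}{D_{ij}},
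\end{equation}
with $(\nu_\sigma,\lambda_\sigma)=(\frac12,4\xi-1)$, $(-1,0)$ and $(1,1)$ for $S$, $F$ and $V$. By (\ref{Phi}), $\Phi_1$ and $\Phi_2$ follow on replacing $r^\mu r^\nu+\lambda k^\mu k^\nu$ by
\begin{equation}
P_1=\tfrac13(\bar x^2+\bar y^2-\bar x\bar y)+\lambda,\qquad P_2=\tfrac16z^2 .
\end{equation}

The factor $xy$, common to all spins, is what produces the sum rules. We have $xy/D_{ij}=1/(s_{ij}-s)$, where $s_{ij}=D_{ij}|_{s=0}/(xy)$. For real $p^2,q^2$ and $\mathrm{Im}\,s>0$ it follows that
\begin{equation}\label{spectral}
\Phi_n(s)=\int\frac{\rho_n(s')\,ds'}{s'-s},\qquad
\rho_n(s')=-\frac1{4\pi^2}\sum_\sigma\nu_\sigma\sum_{i,j\in\sigma}\mathrm{Re}\big(t^a_{ij}t^b_{ji}\big)\int dx\,dy\,P_n\,\delta(s'-s_{ij}).
\end{equation}
Each $\rho_n$ is a finite signed measure. Below the thresholds, $p^2,q^2\le(m_i+m_j)^2$, it is supported on $s'\ge0$, because then $xy\,s_{ij}\ge[(1-z)m_i-z\,m_j]^2$. Integration over $s'$ removes all the masses and virtualities. Since $\int P_1=\frac19+\frac\lambda2$ and $\int P_2=\frac1{72}$,
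\begin{equation}\label{sum1}
\int\rho_1\,ds'=\frac{b^{ab}}{24\pi^2}-\Big(\xi-\frac16\Big)\frac{\tr_S\,t^at^b}{4\pi^2},\qquad
\int\rho_2\,ds'=\frac{\left(\tr_F-\frac12\tr_S-\tr_V\right)t^at^b}{288\pi^2},
\end{equation}
where $b^{ab}=(\frac23\tr_F+\frac16\tr_S-\frac{11}3\tr_V)\,t^at^b$ is the matrix of one-loop beta function coefficients.

By dominated convergence, $-s\Phi_n$ tends to these areas as $s\to i\infty$. When all masses and virtualities vanish, $s_{ij}=0$ and $\Phi_n$ is a pure pole.

\subsection{Results for the charged and the neutral correlators}
Let $\bar J(m,m')=J(m,m')+J(m',m)$. Since (\ref{master}) is symmetric in $a,b$, the $TW^+W^-$ result is that for $a=b=W^1$,
\begin{align}
c_{W^+W^-}=g^2\Big\{&c_w^2\,\bar J_1(M_W,M_Z)+s_w^2\,\bar J_1(M_W,0)+\tfrac18\left[\bar J_{-1/3}(M_W,M_H)+\bar J_{-1/3}(M_W,M_Z)\right]\nn\\
&-\tfrac34\sum_{u,d}|V_{ud}|^2\bar J_0(m_u,m_d)-\tfrac14\sum_\ell\bar J_0(m_\ell,0)\Big\}.
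\end{align}
The two areas are $-19g^2/(144\pi^2)$ and $7g^2/(576\pi^2)$.

For two on-shell photons $D_{ij}$ depends only on $xy$. Then $\bar x^2+\bar y^2-\bar x\bar y$ can be replaced by $1-4xy$, because $\int(xy)^n(x-2x^2)=0$ for all $n\ge0$. A Dirac fermion and the $W$ sector give
\begin{equation}\label{AA}
\Phi_1^f=\frac{2\alpha Q_f^2}{3\pi}\int dx\,dy\,\frac{xy\,(1-4xy)}{m_f^2-xy\,s},\qquad
\Phi_1^W=\frac{\alpha}{\pi}\int dx\,dy\,\frac{xy\,(4xy-\frac83)}{M_W^2-xy\,s}.
\end{equation}
Division of the numerators by the denominators turns these into $\Phi_{1F}$ and $\Phi_{1B}+\Phi_{1I}$ of \cite{CDS}.

For massive legs, Ref.~\cite{CDS} defines $\Phi_1$ through the trace, so we compare only the limits at large $s$. The bosonic parts of (\ref{sum1}) give
\begin{equation}
s\,\Phi_1^{AZ}\to\frac{\alpha\,(43-42s_w^2)}{36\pi s_wc_w},\qquad s\,\Phi_1^{ZZ}\to\frac{\alpha\,(43c_w^4-s_w^4)}{36\pi s_w^2c_w^2}.
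\end{equation}
Both equal the sum of the bosonic and improvement terms found there.

\section{Perturbative results at two loops}\label{two}

We return to the setting of section \ref{ward}. Let the current create a state at rest, with momentum $Q$ and $Q^2=1$. The energy flux at an angle $\vartheta$ from the polarization is proportional to $\sigma_L\cos^2\vartheta+\frac12\sigma_T\sin^2\vartheta$. It is a linear functional of $\langle TJJ\rangle$ at separated points, and in perturbation theory it equals the energy-weighted cross section \cite{HM,BBEL}.

We normalize it so that a free complex scalar of unit charge has $(\sigma_L,\sigma_T)=(1,0)$. A Weyl fermion then has $(0,2)$, and (\ref{main}) implies
\begin{equation}
N_S=\sigma_L,\qquad N_F=\tfrac12\sigma_T .
\end{equation}
We write the two-loop part of a quantity $X$ as $\delta X/(16\pi^2)$. Let $C=\sum g^2C_2$ be the Casimir of the quantum gauge fields, and define
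\begin{equation}
\cY_F=\tr\big(t^2\,Y^{A\dagger}Y^A\big),\qquad \cY_S=\tfrac12(t^2)_{AB}\,\tr\big(Y^{A\dagger}Y^B\big).
\end{equation}
The sum $\sigma_L+\sigma_T=3b$ is known from the two-loop beta function \cite{MV},
\begin{equation}\label{b2}
\delta b=2\,\tr_F\,Ct^2+2\,\tr_S\,Ct^2-\cY_F .
\end{equation}
For each interaction it is thus enough to compute one of $\sigma_L$ and $\sigma_T$.

For three final particles let $x_i=2p_i\cdot Q$ and $w_i=1-x_i=2p_j\cdot p_k$, and let $\vec n_i$ be their directions. An amplitude $M^\mu$ contributes
\begin{equation}
\delta\sigma_L=\int dx_1dx_2\sum_i\frac2{x_i}\,|p_i\cdot M|^2,\qquad
\delta\sigma_T=\int dx_1dx_2\sum_i\frac{x_i}2\,|\vec n_i\times\vec M|^2 .
\end{equation}
We need $\int1=\frac12$, $\int w_3/x_{1,2}=\frac14$ and $\int w_3/x_3=\frac12$.

\subsection{The gauge contributions}
For a fermion the two-body states are transverse, so $\sigma_L$ comes from real emission alone. With gauge polarization $\chi$, and omitting the factor $Ct^2$ of the squared amplitude,
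\begin{equation}
M^\mu=\bar u_1\left[\frac{\slashed\chi(\slashed p_1+\slashed p_3)\gamma^\mu}{w_2}-\frac{\gamma^\mu(\slashed p_2+\slashed p_3)\slashed\chi}{w_1}\right]v_2 .
\end{equation}
In the gauge $\chi\cdot p_1=0$ one finds $p_1\cdot M=\bar u_1\slashed\chi v_2$. This is nonzero for one helicity only, with squared modulus $2w_3$. The same holds for $p_2\cdot M$ with the opposite helicity. Since $Q\cdot M=0$, the helicity sum of $|p_3\cdot M|^2$ is $4w_3$. Therefore
\begin{equation}
\delta\sigma_L=Ct^2\int\Big(\frac{4w_3}{x_1}+\frac{4w_3}{x_2}+\frac{8w_3}{x_3}\Big)=6\,Ct^2,\qquad\delta\sigma_T=0,
\end{equation}
where the second relation follows from (\ref{b2}). This is the known result \cite{BBEL}.

For a complex scalar the two-body states are longitudinal, and real emission gives $\sigma_T$. The amplitude is
\begin{equation}
M^\mu=(Q-2p_2)^\mu\frac{2p_1\cdot\chi}{w_2}+(Q-2p_1)^\mu\frac{2p_2\cdot\chi}{w_1}-2\chi^\mu .
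\end{equation}
For $\chi$ normal to the plane of the event, $\vec M=-2\vec\chi$. For the other polarization we take $\chi=\sqrt{w_1w_2/w_3}\,(p_1/w_2-p_2/w_1)$ and obtain
\begin{equation}
\vec M=\frac{x_1x_2}{\sqrt{w_1w_2w_3}}\,(\vec n_2-\vec n_1),\qquad |\vec n_i\times\vec n_j|=\frac{2\sqrt{w_1w_2w_3}}{x_ix_j}.
\end{equation}
Summed over both polarizations, $|\vec n_i\times\vec M|^2$ equals $8$ for $i=1,2$. For $i=3$ it equals $4+4(x_1+x_2)^2/x_3^2=8+16w_3/x_3^2$. Using (\ref{b2}) again,
\begin{equation}
\delta\sigma_T=Ct^2\int\Big(8+\frac{8w_3}{x_3}\Big)=8\,Ct^2,\qquad\delta\sigma_L=4\,Ct^2 .
\end{equation}

\subsection{The Yukawa and quartic contributions}
In a basis of definite charges every graph is a sum over squared Yukawa couplings. It suffices to treat $Y\psi_1\psi_2\varphi+\mathrm{h.c.}$, with a complex scalar $\varphi$ and charges $t_1+t_2+t_3=0$. For this term $\cY_F=|Y|^2(t_1^2+t_2^2)$ and $\cY_S=|Y|^2t_3^2$. The amplitude for the three-body state is
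\begin{equation}
M^\mu=Y\,\bar u_1\left[t_1\frac{\gamma^\mu(\slashed p_1-\slashed Q)}{w_1}+t_2\frac{(\slashed p_2-\slashed Q)\gamma^\mu}{w_2}+t_3\frac{(2p_3-Q)^\mu}{w_3}\right]v_2 .
\end{equation}
The Dirac equation gives, in any dimension,
\begin{equation}
p_{1,2}\cdot M=Y\,\bar u_1v_2\Big(t_{1,2}+\frac{t_3\,x_{1,2}}{2w_3}\Big),\qquad p_3\cdot M=-Y\,\bar u_1v_2\,\frac{t_3\,x_3}{2w_3},\qquad|\bar u_1v_2|^2=w_3 .
\end{equation}
In $d=4-2\epsilon$ the phase space acquires the factor $(4\pi)^\epsilon(w_1w_2w_3)^{-\epsilon}/\Gamma(1-\epsilon)$. Dropping a common $(4\pi e^{-\gamma_E})^\epsilon$, the integral of $1/w_3$ is $-1/\epsilon-3$. The conjugate final state doubles the rate, so
\begin{equation}\label{real}
\delta\sigma_L^{\rm real}=2|Y|^2\int\Big[2w_3\Big(\frac{t_1^2}{x_1}+\frac{t_2^2}{x_2}\Big)-2t_3^2+\frac{t_3^2}{w_3}\Big]=\cY_F-\Big(\frac2\epsilon+8\Big)\cY_S .
\end{equation}

The only virtual contribution to $\sigma_L$ is the fermion triangle in the production of two scalars, since the self-energies are scaleless. With $l_1=l+p_1$ and $l_2=l-p_2$ its numerator is
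\begin{equation}
\tfrac12\tr\left(\gamma^\mu\slashed l_1\slashed l\,\slashed l_2\right)=(l_1+l_2)^\mu\,l^2+\left(p_1^\mu\,l_2^2-p_2^\mu\,l_1^2\right)+Q^2\,l^\mu .
\end{equation}
In terms of the massless bubble $B_0$, the three terms integrate to $(p_1-p_2)^\mu$ times $0$, $B_0(0)$ and $B_0(Q^2)-B_0(0)$. The triangle is thus proportional to $B_0(Q^2)$. The Ward identity ties its ultraviolet pole to that of the inverse scalar propagator $p^2[1+|Y|^2B_0(p^2)/(16\pi^2)]$. The tree amplitude is therefore multiplied by $1+|Y|^2B_0(Q^2)/(16\pi^2)$.

As $\mathrm{Re}\,B_0=1/\epsilon+2$, the virtual term is $(2/\epsilon+4)\cY_S$. It cancels the pole of (\ref{real}), and with (\ref{b2}) we get
\begin{equation}
\delta\sigma_L=\cY_F-4\cY_S,\qquad\delta\sigma_T=-4\cY_F+4\cY_S .
\end{equation}

A quartic coupling gives no real emission at this order. Its virtual correction is a bubble with numerator $(2l-Q)^\mu$, which vanishes.

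\subsection{The two-loop vertex and its poles}
Collecting the contributions, the coefficients in (\ref{main}) are
\begin{equation}\label{NFNS}
\boxed{\begin{aligned}
N_F&=\tr_F\,t^2+\frac1{16\pi^2}\left[2\,\tr_S\,Ct^2-2\cY_F+2\cY_S\right],\\
N_S&=\tfrac12\tr_S\,t^2+\frac1{16\pi^2}\left[6\,\tr_F\,Ct^2+2\,\tr_S\,Ct^2+\cY_F-4\cY_S\right].
\end{aligned}}
\end{equation}
For two different generators $t^2$ is replaced by $\frac12\{t^a,t^b\}$. In massless QED the whole two-loop correction is a one-loop \emph{scalar} triangle, with $N_S/N_F=3\alpha/(2\pi)$, up to charge renormalization.

Equation (\ref{master}) now gives the off-shell form factors through two loops,
\begin{equation}
\Phi_1=\int\frac{dx\,dy\;xy}{12\pi^2D}\left[(N_F-N_S)(\bar x^2+\bar y^2-\bar x\bar y)+N_S\right],\qquad
\Phi_2=(N_F-N_S)\int\frac{dx\,dy\;xy\,z^2}{24\pi^2D},
\end{equation}
with $D=-xy\,s-xz\,p^2-yz\,q^2$. The argument leading to (\ref{sum1}) applies unchanged. For all $p^2$ and $q^2$,
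\begin{equation}\label{sum2}
\int\rho_1\,ds'=\frac{2N_F+N_S}{72\pi^2}=\frac{b}{24\pi^2},\qquad\int\rho_2\,ds'=\frac{N_F-N_S}{288\pi^2}.
\end{equation}
In the limit $p^2,q^2\to0$, with physical polarizations and the $\Phi_3$ of appendix \ref{phi3}, the complete vertex is
\begin{equation}\label{onshell}
\cT=-\frac{2N_F+N_S}{72\pi^2\,s}\,\phi_1-\frac{N_F-N_S}{288\pi^2\,s}\,\phi_2+\left[\Pi(s)+\frac{5N_F+N_S}{96\pi^2}\right]\phi_3 .
\end{equation}
Both poles remain simple at two loops, with no logarithms. The first residue is fixed by the two-loop beta function. The second is an independent quantity.

\subsection{Results for the Standard Model}
Let $y_u^2$, $y_d^2$ and $y_e^2$ denote the traces $\tr\,Y^\dagger Y$ of the three Yukawa matrices. For hypercharge, in units of $g'^2$,
\begin{gather}
\tr_F\,Ct^2=\tfrac{22}3g_s^2+\tfrac32g^2+\tfrac{95}{18}g'^2,\qquad\tr_S\,Ct^2=\tfrac34g^2+\tfrac14g'^2,\nn\\
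\cY_F=\tfrac{17}6y_u^2+\tfrac56y_d^2+\tfrac52y_e^2,\qquad\cY_S=\tfrac12\left(3y_u^2+3y_d^2+y_e^2\right).
\end{gather}
The complete two-loop hypercharge vertex $\cT_B$ of the symmetric phase is therefore (\ref{main}) with
\begin{align}
\frac{N_F^B}{g'^2}&=10+\frac1{16\pi^2}\Big(\frac32g^2+\frac12g'^2-\frac83y_u^2+\frac43y_d^2-4y_e^2\Big),\nn\\
\frac{N_S^B}{g'^2}&=\frac12+\frac1{16\pi^2}\Big(44g_s^2+\frac{21}2g^2+\frac{193}6g'^2-\frac{19}6y_u^2-\frac{31}6y_d^2+\frac12y_e^2\Big).
\end{align}

For the $SU(2)$ vertex $\cT_W\delta^{ab}$ our result applies to all the graphs without an internal $SU(2)$ boson. In units of $g^2$ we have $\tr_F\,Ct^2=6g_s^2+\frac12g'^2$, $\tr_S\,Ct^2=\frac14g'^2$ and $\cY_F=\cY_S=\frac12(3y_u^2+3y_d^2+y_e^2)$. Hence
\begin{equation}
\frac{N_F^W}{g^2}=6+\frac{g'^2}{32\pi^2},\qquad
\frac{N_S^W}{g^2}=\frac12+\frac1{16\pi^2}\Big(36g_s^2+\frac72g'^2-\frac92y_u^2-\frac92y_d^2-\frac32y_e^2\Big).
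\end{equation}
The rest of $\cT_W$ consists of the one-loop gauge boson sector and of the two-loop term of order $g^4$, which we have not computed. The physical channels are
\begin{equation}
\cT_{AA}=c_w^2\cT_B+s_w^2\cT_W,\quad\cT_{AZ}=s_wc_w(\cT_W-\cT_B),\quad\cT_{ZZ}=s_w^2\cT_B+c_w^2\cT_W,\quad\cT_{W^+W^-}=\cT_W .
\end{equation}

\section{Renormalization and the three-loop terms}\label{three}

At three loops the running of the couplings enters (\ref{trace}). We examine its effect on the gluonic corrections to a current of massless quarks. We set $a=\alpha_s/(4\pi)$, $N_0=\tr_F\,t^2$ and $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$.

Graphs with the two currents on different quark loops are proportional to the colour anomaly of the current, and vanish. The remaining three-loop graphs are linear in $n_f$, and the operator term of (\ref{trace}) is proportional to $\beta_0$. The Ward identities are polynomial in $n_f$, so we may evaluate them at $T_Fn_f=\frac{11}4C_A$, as is done for the Crewther relation \cite{BK}. At that value the argument of section \ref{ward} holds through three loops.

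At the same value, Eqs.~(26) and (27) of \cite{RvN} read
\begin{equation}
\frac{\sigma_L+\sigma_T}{2N_0}=1+3C_Fa+a^2C_F\Big(C_A-\frac32C_F\Big),\qquad
\frac{\sigma_L}{2N_0}=3C_Fa-a^2C_F\Big(\frac{15}2C_F+\frac{2+24\zeta_3}5C_A\Big).
\end{equation}
Up to a term proportional to $\beta_0a^2$, the off-shell three-loop vertex is thus (\ref{main}) with
\begin{equation}\label{N3}
\frac{N_F}{N_0}=1+a^2C_F\Big(6C_F+\frac{7+24\zeta_3}5C_A\Big),\qquad
\frac{N_S}{N_0}=6C_Fa-a^2C_F\Big(15C_F+\frac{4+48\zeta_3}5C_A\Big).
\end{equation}
The missing term is fixed by the graphs with a quark loop on the gluon line. It is absent in quenched QED.

The sum rules (\ref{sum2}) cannot hold at three loops when $\beta_0\neq0$. The form factors $\Phi_{1,2}$ have no additive renormalization, so they do not depend on the renormalization scale $\mu$. Suppose that one of the areas were finite and independent of $p^2$ and $q^2$ at order $a^2$. By dimensional analysis it would be $A_0+A_1a+A_2a^2$ with coefficients independent of $\mu$. Invariance under a change of $\mu$ would require $\beta_0A_1=0$. But (\ref{sum2}) gives $A_1\neq0$ for both areas. Two loops is therefore the last order at which these areas are constants.

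\section{Comments}\label{comments}

We describe three checks, none of which was used in the derivation.

The first comes from supersymmetry. The flux created by a non-$R$ current of a superconformal theory is isotropic \cite{HM}, which means $N_F=N_S$. A chiral multiplet has a gaugino coupling with $|Y|^2=2C$ and charges $(t,0,-t)$. Equation (\ref{NFNS}) gives $\delta N_F=4Ct^2$ and $\delta N_S=(6+4+2-8)Ct^2$, which are equal. A superpotential $YX_1X_2X_3$ has $\cY_F=2\cY_S$, so that $\delta N_F=\delta N_S=-2\cY_S$.

The second is a comparison with direct multi-loop computations. The terms $C_Fn_f$ and $C_F^2n_f$ of the spin-2 gluon form factor are abelian. They must equal the coefficient of $\phi_3$ in (\ref{onshell}) with $N_0=n_fg_s^2$. In the $\overline{\rm MS}$ scheme at $\mu^2=-s$, the corresponding terms of the vacuum polarization are \cite{CHKS}
\begin{equation}
\Pi\supset a^2C_Fn_f\Big(\frac{55}6-8\zeta_3\Big)+a^3C_F^2n_f\Big(-\frac{143}9-\frac{148}3\zeta_3+80\zeta_5\Big).
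\end{equation}
Equations (\ref{onshell}) and (\ref{N3}) add $a^2C_Fn_f+\frac52a^3C_F^2n_f$. The rational terms become $61/6$ and $-241/18$, in agreement with \cite{spin2}.

The third also extends the two-loop anomaly sum rule to a quark of any mass $m$, for on-shell photons. At order $\alpha_s$ the mass adds $(1+2\alpha_s/\pi)\,m\bar\psi\psi$ to the trace \cite{trace}. The matrix element of $m\bar\psi\psi$ is the quark contribution $F^H(s)$ to $H\to\gamma\gamma$, which we normalize to one at lowest order and $s=0$. Fixing the overall factor by (\ref{AA}), we obtain
\begin{equation}
\Phi_1=-\frac{2\alpha N_cQ_f^2}{9\pi s}\left[1+\frac{\alpha_s}\pi-\Big(1+\frac{2\alpha_s}\pi\Big)F^H(s)\right].
\end{equation}
The two-loop $F^H$ is known in closed form \cite{Hgg}. It is analytic off the cut $s\ge4m^2$, it vanishes at infinity, and $F^H(0)=1-\alpha_s/\pi$. The bracket therefore vanishes at $s=0$, as the Higgs low-energy theorem requires, and there is no pole for $m\neq0$. Cauchy's theorem gives
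\begin{equation}
\int_{4m^2}^\infty\rho_1\,ds'=\frac{2\alpha N_cQ_f^2}{9\pi}\Big(1+\frac{\alpha_s}\pi\Big),
\end{equation}
which is the massless value (\ref{sum2}).

\section{Conclusions and Perspectives}\label{concl}

For gauge invariant currents in a massless renormalizable theory, the off-shell $TVV'$ vertex is given through two loops by (\ref{main}) and (\ref{NFNS}). The anomaly pole and its sum rule survive at this order, and a running coupling spoils the sum rule at the next one. At one loop, (\ref{master}) gives the two pole form factors of any spontaneously broken theory, for charged and neutral currents and arbitrary virtualities.

Several parts of the electroweak problem remain open. In the symmetric phase they are the two-loop term of order $g^4$ and the three-loop term proportional to $\beta_0$. In the broken phase we have not computed the other one-loop form factors of $TW^+W^-$, nor the two-loop mass dependence beyond the case treated in section \ref{comments}.

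\appendix
\section{Appendix. Contact terms}\label{contact}

We work in Euclidean position space. Choose $N_F$ and $N_S$ so that $\cT-N_F\cT_F-N_S\cT_S$ vanishes at separated points. The same combination of two-point functions then vanishes at separated points, so it is a constant $c_0$ times the Maxwell term. Let $\Delta=\cT-N_F\cT_F-N_S\cT_S-c_0\phi_3$.

The two-point function associated with $\Delta$ is zero. So is its anomaly, whose coefficient is the scale derivative of that two-point function. The Ward identities of $\Delta$ are therefore homogeneous. As a distribution, it is conserved on all three legs and conformally invariant. It is supported where at least two points coincide, and we show that it vanishes.

Suppose that two points coincide and the third is separate. Locally $\Delta$ is a finite sum of derivatives of the delta function of the pair, multiplied by kernels $G_n$ that connect the pair to the third point. Let $N$ be the highest order of derivative. Conformal transformations do not raise this order, so $G_N$ transforms as a two-point function of primary fields. It vanishes unless the two dimensions are equal.

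If the pair is $JJ$, its dimension is $3+3-4-N=2-N$. This differs from the dimension $4$ of $T$, so there is no such term. If the pair is $TJ$, its dimension is $3-N$ and only $N=0$ is allowed. Conservation of $T$ then reads $\partial_\mu\delta\;G_0^{\mu\nu\alpha\beta}=0$, which forces $G_0=0$.

Thus $\Delta$ is supported where all three points coincide. By scale invariance it is a polynomial of degree two in the momenta. Gauge invariance and parity restrict it to the vertex of $d_1F^{\mu\rho}F^\nu{}_\rho+d_2\,\eta^{\mu\nu}F^2$. This tensor is conserved off shell only if $d_1=d_2=0$. Hence $\Delta=0$.

\section{Appendix. The on-shell form factor $\Phi_3$}\label{phi3}

On shell, the coefficient of $\eta^{\mu\alpha}\eta^{\nu\beta}$ in $\cT$ is $s\Phi_3/2$. At one loop it is continuous as the masses and virtualities go to zero, since its Feynman integrands contain only logarithms of the denominators. Let $L=\ln(-s/\mu^2)$, in the $\overline{\rm MS}$ scheme.

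For the scalar the bubbles that could contribute are scaleless. Only the term $8\,l^\mu l^\nu l^\alpha l^\beta$ of the triangle remains, and it gives
\begin{equation}
\Phi_{3,S}=\frac1{2\pi^2}\int dx\,dy\;xy\,(1-L-\ln xy)=\frac1{48\pi^2}\Big(\frac{19}6-L\Big),\qquad\Pi_S=\frac1{48\pi^2}\Big(\frac83-L\Big).
\end{equation}
For the fermion, half the massless limit of the Dirac result of \cite{CDS} is
\begin{equation}
\Phi_{3,F}=\frac1{24\pi^2}\Big(\frac{35}{12}-L\Big),\qquad\Pi_F=\frac1{24\pi^2}\Big(\frac53-L\Big).
\end{equation}
The difference $\Phi_3-\Pi(s)$ is $1/(96\pi^2)$ for the scalar and $5/(96\pi^2)$ for the fermion. The constant $c_0$ of (\ref{main}) cancels in this difference, which gives the last term of (\ref{onshell}).

\end{document}
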